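\documentclass{ws-ijmpd}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Gravity as strain-gradient elasticity of spacetime:\\
which field equations does the paradigm allow?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Einstein's equations follow from an entropy functional in which geometry couples only to the gradient of a deformation field. This derivation has been extended to Lanczos--Lovelock gravity, and to other theories by adding terms with the undifferentiated deformation. We exclude such terms, admit higher gradients as one does for a solid with microstructure, and determine exactly which covariant Lagrangian theories result. The only condition is that the field equations assign no momentum density to ultrastatic spacetimes. Every parity-invariant theory satisfies it, in any dimension $D\geq3$ and with any number of derivatives, while some parity-violating theories do not. For parity-invariant theories we construct the functional explicitly and show that its surface term gives the Wald entropy of every compact bifurcate Killing horizon. Two gradients suffice for all such $f(\mathrm{Riemann})$ theories, and $R\Box^mR$ gravity needs exactly $m+2$. The same construction produces the matter term of the functional, and it leaves the cosmological constant as an integration constant.
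\end{abstract}

\noindent
The microstructure of a solid shows itself at long wavelengths through corrections to classical elasticity. The thermodynamic potentials acquire terms with second and higher gradients of the displacement \cite{gradient}, but translational invariance continues to forbid the displacement itself. The microstructure of spacetime is expected to show itself through higher curvature corrections to Einstein's equations. If spacetime is like a solid, these two kinds of correction ought to be related.

Padmanabhan \cite{pad04} obtained Einstein's equations by assigning to a deformation $x^a\to x^a+v^a$ the entropy density $(1/8\pi)[\Tr Q^2-(\Tr Q)^2]$, where $Q_{ab}=\nabla_av_b$, adding a matter term, and asking that every deformation be an extremum. With Paranjape \cite{pp} he extended this to the Lanczos--Lovelock theories, using a divergence-free tensor of elastic moduli. Wu, Wang, Ge and Yang \cite{wu} reached Lagrangians $L(g,\mathrm{Riemann})$ by adding terms in which geometry couples to the undifferentiated $v^a$; see also Ref.~\refcite{hammad}. Once such terms are admitted, any field equation can be obtained by contracting it with $v^av^b$ \cite{pad09}, and the elastic picture imposes no restriction. We shall exclude them and admit higher gradients instead. The question of which theories arise then has a sharp answer: {\it a covariant theory of gravity follows from such an entropy functional if and only if its field equations assign no momentum density to ultrastatic spacetimes. Every parity-invariant theory passes this test.}

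To make this precise, we work in $D\geq3$ dimensions, with signature $(-+\cdots+)$ and $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$. A {\it geometrical} tensor is one built smoothly and covariantly, for all metrics, from the metric, the volume form $\epsilon$, the curvature and finitely many of its derivatives. The functionals we allow are
\begin{equation}
S[v]=\int d^Dx\sqrt{-g}\,\left[s+T_{ab}v^av^b\right],\qquad
s=\sum_{1\leq i,j\leq\ell}M_{(ij)}\cdot(\nabla^iv)(\nabla^jv),
\label{S}
\end{equation}
with geometrical moduli $M_{(ij)}$. We call $\ell$ the gradient order. The derivatives in $\nabla^iv$ need not be symmetrised. As in the last part of Ref.~\refcite{pad04}, the deformation has constant norm $v^2=v^av_a$, and its variations preserve the norm and have compact support. The metric is not varied in Eq.~(\ref{S}).

The theories we consider have Lagrangians
\begin{equation}
L=f(I_1,\dots,I_r)+L_- .
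\label{L}
\end{equation}
Here $f$ is any smooth function, and each $I_A$ is a complete metric contraction of a product of tensors $\nabla^kR_{abcd}$. The parity-violating part $L_-$ is a finite sum of such contractions with one $\epsilon$ each. In particular, every polynomial Lagrangian is included. Define the conserved tensor $\cE_{ab}$ by $\delta\int\sqrt{-g}\,L=\frac12\int\sqrt{-g}\,\cE_{ab}\delta g^{ab}$, so that $L=R/16\pi$ gives $\cE_{ab}=G_{ab}/8\pi$. We call the theory {\it elastic} if there is an $s$ with the following property. For every metric and every conserved symmetric $T_{ab}$, all unit timelike fields $v^a$ extremise $S$ precisely when
\begin{equation}
\cE_{ab}+\Lambda g_{ab}=T_{ab}\qquad\mbox{for some constant }\Lambda .
\label{field}
\end{equation}

There is one immediate restriction. In an ultrastatic spacetime,
\begin{equation}
ds^2=-dt^2+\gamma_{ij}(x)\,dx^idx^j ,
\label{ultra}
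\end{equation}
the vector $k=\partial_t$ is covariantly constant, so the first variation of $\int\sqrt{-g}\,s$ vanishes at $v=k$. Choose $T_{ab}=\cE_{ab}$, which solves Eq.~(\ref{field}). Then $k$ has to extremise the matter term alone, which requires
\begin{equation}
\cE_{0i}=0\qquad\mbox{for every metric of the form (\ref{ultra}).}
\label{test}
\end{equation}
When $L_-=0$, this follows from the reflection $t\to-t$. Our main task is to show that there is no other restriction.

Some notation will help. Write $Q_{ab}=e_{ab}+w_{ab}$, where the strain $e_{ab}$ is symmetric and the rotation $w_{ab}$ is antisymmetric, and put $\theta=\Tr Q$. Let $\cG$ be the set of sums of geometrical tensors multiplied by, or contracted with, $\nabla^kv$ for $k\geq1$. It is closed under $\nabla$. Let $\cG^2$ be the set of sums of products of two elements of $\cG$. The allowed densities $s$ are exactly the scalars in $\cG^2$. By a {\it block} we mean one of $\nabla^kR_{abcd}$, $\nabla^kR_{ab}$, $\nabla^kR$ and $\nabla^k\phi$, where $k\geq0$ and $\phi$ is a geometrical scalar. We shall use two facts repeatedly.

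\medskip\noindent
(a) {\it For every geometrical tensor $X$, $v^a\nabla_aX$ lies in $\cG$. So does the contraction of $v$ with any index of a block.}
\medskip

\noindent
Indeed, $v^a\nabla_aX$ differs from $\pounds_vX$ by terms of the form $QX$. By covariance, $\pounds_vX$ is the variation of $X$ under $\delta g_{ab}=2e_{ab}$, and so lies in $\cG$. For the second statement, start from the Ricci identity
\begin{equation}
v^aR_{abcd}=\nabla_dQ_{cb}-\nabla_cQ_{db}
\label{ricci}
\end{equation}
and its trace, and use induction on $k$. If $v$ is contracted with the outermost derivative of a block $\nabla X$, the first statement applies. If it is contracted with an index of $X$, use $v\cdot\nabla_aX=\nabla_a(v\cdot X)-Q_a\cdot X$.

Consider first the parity-invariant case $L_-=0$. Put $\phi_A=\partial f/\partial I_A$ and $\phi_0=f-\sum_A\phi_AI_A$. If the $\phi$'s are held fixed as external scalars, then $\phi_0+\sum_A\phi_AI_A$ has the same value and the same first variation as $L$ at the given metric. (For polynomial $L$ we omit this step.) We may therefore treat $L$ as a polynomial in blocks.

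Up to a divergence, this polynomial can be arranged so that {\it every contraction joins two different blocks}. A contraction between two curvature indices of the same block only turns it into a Ricci or scalar block. Any other contraction inside a block involves a derivative index. Commute that derivative to the outside, which produces extra terms with fewer $\nabla$'s, and integrate by parts. The derivative now acts on other blocks, so the number of internal contractions has dropped by one. Induction on the number of $\nabla$'s, and then on the number of internal contractions, proves the claim. From now on $L$ denotes the rearranged expression. It has the same $\cE_{ab}$.

Now let $\delta g_{ab}=h_{ab}$ and $C^a{}_{bc}=\delta\Gamma^a_{bc}$, and keep all indices of the blocks down. Then $\delta L=W+\sum Y^I\delta\Phi_I$. Here $W$ comes from the inverse metrics that join the blocks, and $Y^I$ is what remains of a monomial when the block $\Phi_I$ is removed. Call a free index {\it attached} if, in every monomial, it sits on a block. All indices of $Y^I$ are attached, because $\Phi_I$ had no internal contraction. For a differentiated block we have
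\begin{equation}
Y^{aI}\delta(\nabla_a\Phi_I)=\nabla_a(Y^{aI}\delta\Phi_I)-(\nabla_aY^{aI})\,\delta\Phi_I
-\sum Y^{a\cdots b\cdots}\,C^c{}_{ab}\,\Phi_{\cdots c\cdots},
\label{peel}
\end{equation}
and the free indices of $\nabla_aY^{aI}$ are again attached. Repeating this step, we find that $\delta L$ differs by a divergence from
\begin{equation}
\Delta=W+Z^{abc}C_{abc}+P_4^{abcd}\,\delta R_{abcd}+P_2^{ab}\,\delta R_{ab}+P_0\,\delta R ,
\label{Delta}
\end{equation}
where $P_2$ is symmetric and {\it all indices of $Z$, $P_4$ and $P_2$ are attached}. Let $P^{abcd}$ be the part of $P_4^{abcd}+g^{ac}P_2^{bd}+g^{ac}g^{bd}P_0$ that has the symmetries of the curvature tensor. The only term of $\Delta$ with two derivatives of $h$ is $2P^{abcd}\nabla_a\nabla_dh_{bc}$. Removing all derivatives from $h$ therefore gives the pointwise identity
\begin{equation}
\Delta+\tfrac12Lg^{ab}h_{ab}=-\tfrac12\cE^{ab}h_{ab}
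+\nabla_a\left(2P^{abcd}\nabla_dh_{bc}+B^{abc}h_{bc}\right),
\label{first}
\end{equation}
with some geometrical tensor $B^{abc}$.

The decisive step is to use this identity with $h_{ab}=v_av_b$, where $v^2$ is constant. Then
\begin{equation}
C_{abc}=v_ae_{bc}+v_bw_{ca}+v_cw_{ba}.
\label{C}
\end{equation}
Insert this into $\delta R_{abcd}=v_av^eR_{ebcd}+\nabla_cC_{abd}-\nabla_dC_{abc}$. By Eq.~(\ref{ricci}) and $\nabla_{[a}w_{bc]}=0$, the coefficient of the undifferentiated $v_a$ is $v^eR_{ebcd}+\nabla_ce_{bd}-\nabla_de_{bc}=\nabla_bw_{cd}$. Collecting the other terms, we get
\begin{align}
\delta R_{abcd}&=v_a\nabla_bw_{cd}-v_b\nabla_aw_{cd}+v_c\nabla_dw_{ab}-v_d\nabla_cw_{ab}+q_{abcd},\label{dRiem}\\
q_{abcd}&=e_{ac}e_{bd}-e_{ad}e_{bc}-w_{ac}w_{bd}+w_{ad}w_{bc}-2w_{ab}w_{cd}.\nonumber
\end{align}
Next, $\delta R_{bd}=g^{ac}\delta R_{abcd}-v^av^cR_{abcd}$. Commuting derivatives and using $\nabla_b\nabla_dv^2=0$ gives
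\[
v^a\nabla_bw_{ad}+v^a\nabla_dw_{ab}=v^a\nabla_ae_{bd}+v^av^cR_{abcd}+Q_{ba}Q_d{}^a ,
\]
so the terms $v^av^cR_{abcd}$ cancel and
\begin{align}
\delta R_{bd}&=v^a\nabla_ae_{bd}+r_{bd},\label{dRic}\\
r_{bd}&=-v_b\nabla^aw_{ad}-v_d\nabla^aw_{ab}+g^{ac}q_{abcd}+Q_{ba}Q_d{}^a .\nonumber
\end{align}
Finally, the familiar formula $\delta R=-R^{ab}h_{ab}+\nabla^a\nabla^bh_{ab}-\Box h^a{}_a$ becomes
\begin{equation}
\delta R=2v^a\nabla_a\theta+\theta^2+\Tr Q^2 .
\label{dR}
\end{equation}

Put $\psi=P_2^{ab}e_{ab}+2P_0\theta$ and define $s=2\Delta-2\nabla_a(v^a\psi)$. Written out, this is
\begin{align}
s=2\big[&\,W+Z^{abc}C_{abc}+P_4^{abcd}\delta R_{abcd}+P_2^{bd}r_{bd}+P_0(\theta^2+\Tr Q^2)\nonumber\\
&-\theta\psi-e_{bd}\,v^a\nabla_aP_2^{bd}-2\theta\,v^a\nabla_aP_0\big].
\label{s}
\end{align}
Every term lies in $\cG^2$, by (a). In $W$, the two factors of $\delta g^{ab}=-v^av^b$ are contracted with two different blocks. In the next three terms, each undifferentiated $v$ is contracted with an attached index and multiplies an element of $\cG$. The last two terms are covered by the first statement of (a), and the others are quadratic in $Q$. Equation (\ref{first}) now reads
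\begin{align}
s+T_{ab}v^av^b&=(T_{ab}-\cE_{ab})v^av^b-Lv^2+\nabla_aJ^a,\label{master}\\
J^a&=4P^{abcd}\nabla_d(v_bv_c)+2B^{abc}v_bv_c-2v^a\psi .\label{J}
\end{align}

The last two terms of Eq.~(\ref{master}) do not respond to the allowed variations. Hence $v$ is an extremum exactly when it is an eigenvector of $T_{ab}-\cE_{ab}$ at each point. This holds for all unit timelike $v$ exactly when $T_{ab}-\cE_{ab}=\Lambda g_{ab}$, and $\Lambda$ is constant because both tensors are conserved. The same conclusion follows from all null $v$, which is the version used in Ref.~\refcite{pp}. We have shown:

\medskip\noindent
(I) {\it Every parity-invariant theory of the form (\ref{L}) is elastic, with the entropy density (\ref{s}).}
\medskip

\noindent
No condition has been placed on $\nabla_aP^{abcd}$, and none on the background metric.

Two examples show what the result looks like. For $L=f(R)$ only $P_0=f'$ is present, and
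\begin{equation}
s=2f'\left[\Tr Q^2-(\Tr Q)^2\right]-4f''\,\theta\;v^a\nabla_aR .
\label{fR}
\end{equation}
Here $v^a\nabla_aR=2\nabla^a(\nabla^bQ_{ab}-\nabla_a\theta)-2R^{ab}Q_{ab}$. For $f=R/16\pi$ we recover the density of Ref.~\refcite{pad04}, with its normalisation. For $L=R_{abcd}R^{abcd}$,
\begin{equation}
s=4R^{abcd}q_{abcd}+16\rho^{bcd}\nabla_bw_{cd}-8\rho^{bcd}\rho_{bcd},\qquad
\rho_{bcd}=\nabla_dQ_{cb}-\nabla_cQ_{db}.
\end{equation}

The construction has a geometrical origin. When $v$ is a gradient, $g_{ab}+\lambda v_av_b$ is the metric induced on a graph in one more dimension. Equation (\ref{dRiem}) then reduces to the Gauss equation, which is quadratic in the strain. For null $v$, the variation is of Kerr--Schild type. The closest structure in earlier work occurs in proofs of the second law in higher curvature gravity \cite{wall,current,hkr}. There, the null--null component of the field equations on a horizon is split into derivative terms and terms quadratic in the departure from stationarity. Equation (\ref{master}) is a splitting of a similar kind, but it holds throughout spacetime, for any field of constant norm, and needs no horizon or preferred coordinates.

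Let us turn to the parity-violating theories and assume Eq.~(\ref{test}). The parity-invariant part satisfies it automatically, and a constant rescaling of the metric separates terms with different numbers of derivatives. We may therefore take $L=L_-$, with exactly $\nu$ derivatives of the metric in each monomial. By the first Bianchi identity, a block with $k+2$ derivatives can absorb at most $k+2$ indices of $\epsilon$. So $\nu\geq D$ unless $L_-$ vanishes.

The calculation leading to Eq.~(\ref{s}) goes through, except that an index of $Z$, $P_4$ or $P_2$ may now sit on $\epsilon$. The first index of $Z^{abc}$ is still attached, by Eq.~(\ref{peel}). Hence, by Eqs.~(\ref{C})--(\ref{dRic}), the only terms that may fail to lie in $\cG^2$ are of the form $vw$ and $v\nabla w$. Integrating the latter by parts, we obtain
\begin{equation}
-\cE_{ab}v^av^b\simeq s_0+U^{abc}w_{ab}v_c,\qquad s_0\in\cG^2 ,
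\label{odd}
\end{equation}
where $\simeq$ means equality up to a divergence and a geometrical multiple of $v^2$. The polynomial tensor $U^{abc}=-U^{bac}$ contains one $\epsilon$ and $\nu-1$ derivatives. It remains to remove the last term.

On the metric (\ref{ultra}), the reflection $t\to-t$ reverses $\epsilon$, so $U^{0ic}k_c=0$. The spatial components are odd under spatial reflections and can be written as
\begin{equation}
U^{ijc}k_c=\epsilon^{ijc\,l_1\cdots l_{D-3}}\,k_c\,\beta_{l_1\cdots l_{D-3}} .
\end{equation}
By Weyl's theorem on orthogonal invariants \cite{gw,epstein}, the $(D-3)$-form $\beta$ is a polynomial in the curvature of $\gamma_{ij}$ and its derivatives, with no $\epsilon$. Varying Eq.~(\ref{odd}) about $v=k$ gives
\begin{equation}
2\cE^{ic}k_c=\nabla_j(U^{jic}k_c).
\label{momentum}
\end{equation}
Thus Eq.~(\ref{test}) says that $d\beta=0$ for every $\gamma_{ij}$.

This implies that $\beta$ is exact, as in Gilkey's theory of natural forms \cite{gilkey}. We use Wald's lemma \cite{wald90}: if a form of less than top degree depends linearly on an arbitrary field and finitely many of its derivatives, and is identically closed, then it is the exterior derivative of a form of the same kind. (For a $0$-form the conclusion is that it vanishes.) The potential is found by contracting coefficients and commuting derivatives, so it is covariant and polynomial whenever the given form is. Apply this on the $(D-1)$-dimensional space to the variation of $\beta$ under $\delta\gamma_{ij}=2\sigma(x)\gamma_{ij}$, and then set $\sigma=1$. For $\sigma=1$ the variation is $(D-2-\nu)\beta$, and $D-2-\nu\neq0$. Hence $\beta=d\zeta$ for a polynomial form $\zeta$, with $\beta=0$ when $D=3$.

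Reading the formula for $\zeta$ in $D$ dimensions, we conclude that
\begin{equation}
X^{ab}(v)=U^{abc}v_c-\epsilon^{abc\,l_1\cdots l_{D-3}}\,v_c\,(d\zeta)_{l_1\cdots l_{D-3}}
\end{equation}
vanishes for $v=k$ on every ultrastatic metric. We now need a converse to (a).

\medskip\noindent
(b) {\it Let $X(v)$ be linear in the undifferentiated $v$, with polynomial geometrical coefficients. If $X(k)=0$ on every metric (\ref{ultra}), then $X(v)\in\cG$.}
\medskip

\noindent
To prove this, use normal coordinates at a point, with tangent space $V$. The coefficients of $X$ are polynomials in the Taylor coefficients $g_{(j)}$, $j\geq2$, of the metric. These range independently over subspaces of covariant tensors defined by index symmetries, and each is a polynomial in blocks with all free indices attached \cite{epstein}. Say that $v$ {\it kills} a covariant tensor if its contraction with every index vanishes. If a unit timelike $v$ kills all the $g_{(j)}$, then the Taylor polynomial of the metric is ultrastatic with $k=v$, and so $X(v)=0$. The same then holds for any nonzero $v$ that kills them. For if we act on $(g_{(j)},v)$ with $A\in GL(V)$, then $X$ becomes a rational function of $A$ that vanishes on an open set.

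Split $X$ into parts homogeneous in each $g_{(j)}$, polarise, and compose with the projections onto the required index symmetries. These projections are combinations of index permutations and so preserve the property of being killed by $v$. Each part thus becomes a linear map on some $V^{*\otimes p}\otimes V$ which vanishes on the span $\mathcal N$ of all $\tau\otimes v$ with $v$ killing $\tau$.

We claim that $\mathcal N$ is the common kernel of the $p$ contractions of $V$ with a factor $V^*$. It is clearly contained in that kernel. Conversely, decompose $V^{*\otimes p}$ into irreducible representations of $GL(V)$. By Pieri's rule \cite{gw}, the product of one of them with $V$ consists of the representations obtained by deleting a box from its Young diagram, and of one further piece if the diagram has fewer than $D$ rows. The highest weight vector of that piece is $\tau\otimes v$, where $\tau$ involves only the first $D-1$ basis covectors and $v$ is the last basis vector. So that piece lies in $\mathcal N$. The projection onto any other piece can be regarded as an equivariant map into $V^{*\otimes(p-1)}$. By the first fundamental theorem for $GL(V)$ \cite{gw}, it is a combination of contractions followed by permutations, and so it vanishes on the common kernel. This proves the claim.

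Consequently $X$ factors through the contractions, and the factors can be chosen Lorentz covariant by complete reducibility. Thus $X(v)$ is a sum of geometrical tensors times contractions of $v$ with an index of some $g_{(j)}$. These lie in $\cG$ by (a), which proves (b).

We now have $X^{ab}w_{ab}\in\cG^2$. What is left of the last term in Eq.~(\ref{odd}) is a constant multiple of the $D$-form
\begin{equation}
v\wedge dv\wedge d\zeta=dv\wedge dv\wedge\zeta-d(v\wedge dv\wedge\zeta),
\end{equation}
which is an element of $\cG^2$ plus a divergence. Hence $-\cE_{ab}v^av^b\simeq s$ for some $s\in\cG^2$, and the argument following Eq.~(\ref{master}) applies. This completes the classification.

\medskip\noindent
(II) {\it A theory of the form (\ref{L}) is elastic if and only if $\cE_{0i}=0$ on every ultrastatic metric.}
\medskip

The condition does exclude theories. In four dimensions let $\mathcal P=\frac12\epsilon^{abef}R_{ef}{}^{cd}R_{abcd}$ be the Pontryagin density, and take $L_-=R\,\mathcal P$. Equation (\ref{dRiem}) and the second Bianchi identity give $U^{cda}\propto\epsilon^{abef}\,\nabla_bR\;R_{ef}{}^{cd}$. Therefore $\beta_i\propto G_i{}^j\nabla_jR$, built from $\gamma_{ij}$. At a point where $\nabla_jR=0$, the form $d\beta$ is proportional to the commutator of $G_{ij}$ with $\nabla_i\nabla_jR$. These two matrices can be prescribed independently, through the quadratic and quartic Taylor coefficients of $\gamma_{ij}$. So $d\beta\neq0$ in general, and {\it no entropy functional of the form (\ref{S}), of any gradient order, yields the theory $R/16\pi+\alpha R\,\mathcal P$ with $\alpha\neq0$.} The derivation of Eq.~(\ref{test}) used only the field equations, so it also excludes topologically massive gravity \cite{djt}, whose Cotton tensor has $0i$ components proportional to $\epsilon_{ij}\nabla^jR$. On the other hand, $L_-=\mathcal P^3$ is allowed, since $\mathcal P$ vanishes on ultrastatic metrics.

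We can also count the gradients that are needed. A divergence does not affect the extrema, so in a term $(\nabla^iv)(\nabla^jv)$ we may move derivatives from one factor to the other, or onto the modulus. Any $s$ with $i+j\leq2\ell$ in all terms can thus be replaced by one of gradient order $\ell$. Our constructions preserve the total number of derivatives, so an elastic polynomial $L$ with at most $2\ell$ derivatives per term needs order at most $\ell$. If $L$ is a parity-invariant function of the undifferentiated curvature, then $Z=0$ in Eq.~(\ref{s}). Each contraction of $v$ with a block then costs two derivatives of $v$, while $v^a\nabla_aP_2$ and $v^a\nabla_aP_0$ cost three and multiply a single $Q$. So $i+j\leq4$, however nonlinear $L$ may be.

For a lower bound, take $L=R/16\pi+\alpha R\Box^mR$ with $\alpha\neq0$. Near the origin consider
\begin{equation}
g_{ab}=(1+\Omega)\eta_{ab},\qquad\Omega=x^0(x^1)^{2m+3},\qquad v=(1+\Omega)^{-1/2}\partial_0 .
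\end{equation}
At the origin $\nabla^kv=0$ for $1\leq k\leq2m+3$. If $\ell\leq m+1$, the Euler--Lagrange expression of $s$ contains only the $\nabla^kv$ with $1\leq k\leq2m+2$, and so vanishes there. Choosing $T_{ab}=\cE_{ab}$, we would need $\cE_{01}=0$ at the origin. But only the linearised term $4\alpha(\eta_{ab}\Box-\partial_a\partial_b)\Box^mR$, with $R=-(D-1)\Box\Omega$, survives at that point. It gives $\cE_{01}=4\alpha(D-1)(2m+3)!\neq0$. Hence:

\medskip\noindent
(III) {\it Gradient order two suffices for every parity-invariant $f(\mathrm{Riemann})$ theory. The least gradient order for $R/16\pi+\alpha R\Box^mR$ is exactly $m+2$.}
\medskip

\noindent
In particular, no choice of moduli in a first-gradient functional can produce an $R^2$ correction. The step to higher gradients is forced, and no fixed order covers all theories.

The functional also accounts for the entropy of horizons. When the field equations hold, Eq.~(\ref{master}) reduces to the surface term $\nabla_aJ^a$ plus the term $(\Lambda-L)v^2$, which is the same for all deformations of a given norm. Let $\xi^a$ generate a Killing horizon with surface gravity $\kappa>0$ and compact bifurcation surface $\mathcal H$. The horizon may rotate. Just outside it put $N^2=-\xi^2$ and $u^a=\xi^a/N$. Following Ref.~\refcite{pad04}, we take $v^a=u^a$, regard its singularity at $\mathcal H$ as a defect, and evaluate the surface term over a Killing time $2\pi/\kappa$. We use the tube $N=\mbox{constant}$, with unit normal $n_a\propto\nabla_aN$ pointing away from the horizon.

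Everything is invariant under the flow of $\xi^a$, so we may compute on a spacelike slice formed by geodesics leaving $\mathcal H$ orthogonally. At distance $z$ along one of them, $\xi^a$ is a Jacobi field vanishing at $z=0$. Hence $N=\kappa z+O(z^3)$, and $u^a$ has a limit. On $\mathcal H$ we have $\nabla_a\xi_b=\kappa\hat\epsilon_{ab}$, where $\hat\epsilon_{ab}=n_au_b-u_an_b$ is the binormal. As $z\to0$, therefore,
\begin{equation}
\nabla_aN=-u^b\nabla_a\xi_b\to\kappa n_a,\qquad
N\nabla_au_b=\nabla_a\xi_b-u_b\nabla_aN\to-\kappa u_an_b .
\end{equation}
In Eq.~(\ref{J}), the term $v^a\psi$ has no flux through the tube, since $n_au^a=0$. The term containing $B^{abc}$ is bounded. So
\begin{equation}
Nn_aJ^a\to-4\kappa P^{abcd}n_au_bn_cu_d=-\kappa P^{abcd}\hat\epsilon_{ab}\hat\epsilon_{cd}.
\end{equation}
The volume element of the tube is $N\,dt\,dA$, where $dA$ is measured orthogonally to $u^a$ and tends to the area element of $\mathcal H$. The entropy of the defect is then
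\begin{equation}
S_{\mathcal H}=\lim_{N\to0}\int_0^{2\pi/\kappa}dt\oint dA\;Nn_aJ^a
=-2\pi\oint_{\mathcal H}dA\;P^{abcd}\hat\epsilon_{ab}\hat\epsilon_{cd}.
\label{wald}
\end{equation}

This is Wald's formula \cite{wald93,iw} for the rearranged Lagrangian, and it agrees with the formula for the original one. Freezing the $\phi$'s does not change $P^{abcd}$, by the chain rule. The integral (\ref{wald}) is $2\pi/\kappa$ times the Noether charge of $\xi^a$ at $\mathcal H$. Rewriting the Lagrangian or adding a divergence changes that charge only by terms proportional to $\xi^a$ or to Lie derivatives of the fields along $\xi^a$, and these vanish on $\mathcal H$ \cite{iw,jkm}. Thus:

\medskip\noindent
(IV) {\it In every parity-invariant theory, the surface term of the density (\ref{s}) assigns the Wald entropy to every compact bifurcate Killing horizon.}
\medskip

\noindent
For Einstein's theory this is one quarter of the area. The corresponding result was found for Lanczos--Lovelock theories in Ref.~\refcite{pp}, and checked for several other Lagrangians, with a different functional, in Ref.~\refcite{wu}. Note that (IV) concerns the particular density (\ref{s}). Adding the divergence of a current in $\cG^2$ would preserve the field equations but could change the surface term.

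Lastly, consider matter and the cosmological constant. The term $T_{ab}v^av^b$ was put into Eq.~(\ref{S}) by hand, but it can be obtained from the same construction. Let a parity-invariant Lagrangian depend also on scalars $\chi$ and Yang--Mills field strengths $F_{ab}$, through a smooth function of polynomial gauge-invariant scalars with any number of covariant derivatives. A deformation changes these fields by $\delta\chi=v^aD_a\chi$ and $\delta A_b=v^aF_{ab}$, up to a gauge transformation. Allow the moduli to depend on the matter fields, add these two expressions to the generators of $\cG$, and add $D^k\chi$ and $D^kF_{ab}$ to the blocks. The proof of (a) is unchanged if the Lie derivative is made gauge covariant. The new blocks depend on the metric only through the connection, so they contribute only to $W$ and $Z$. Equation (\ref{s}) therefore gives {\it a single density, quadratic in the gradients of the deformation and in the changes it induces in the matter fields, which yields the complete metric field equation up to its trace}, for arbitrary nonminimal couplings. For example, $-\frac12(\nabla\chi)^2-\frac14F_{ab}F^{ab}$ contributes
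\begin{equation}
s=(v^a\nabla_a\chi)^2+(v^aF_{ab})(v_cF^{cb}),
\end{equation}
which is $T_{ab}v^av^b$ up to a multiple of $v^2$. When the matter equations hold, conservation supplies the trace, up to the constant $\Lambda$.

A constant added to $L$ does not appear in Eq.~(\ref{s}) at all, and a shift $T_{ab}\to T_{ab}+\rho_0g_{ab}$ only adds a constant to $S$. So the decoupling of vacuum energy found in Ref.~\refcite{pad04} holds in every elastic theory, to all orders in the curvature. Nothing here determines the value of $\Lambda$. Nor have we shown that the extrema are maxima, or treated the conserved field equations that have no Lagrangian \cite{nonvar}. Within the class (\ref{L}), however, the reach of the elastic picture is now known: it accommodates every parity-invariant correction to Einstein's theory, and it excludes exactly those parity-violating corrections that require a momentum density to hold an ultrastatic spacetime at rest.

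\end{document}
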